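\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\G}{\gamma}
\newcommand{\W}{\omega}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\LARGE Continua Without Non-Block Points in ZFC}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove in ZFC that every Hausdorff continuum $K$ is a retract of an indecomposable continuum $X$ with no non-block points and no proper dense semicontinuum. Previously a continuum without non-block points was known only under Near Coherence of Filters. The weight of $X$ is $\max\{w(K),\aleph_1\}$, which is the least possible, and $X$ is hereditarily indecomposable whenever $K$ is. In particular there is an hereditarily indecomposable continuum with exactly one composant. It can be taken chainable and first countable, with every nondegenerate proper subcontinuum a pseudo-arc. From it we derive a continuum without shore points, and an indecomposable continuum that is coastal at all but one of its points.
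\end{abstract}

\section{Introduction}

Every nondegenerate metric continuum has at least two non-block points \cite{BPV,Leonel}, and by a theorem of Bing \cite{Bing48} each of its points lies in a proper dense semicontinuum. Anderson extended both facts to separable continua \cite{AndSep}. He then showed that they can fail for Hausdorff continua: under Near Coherence of Filters (NCF), the Stone--\v Cech remainder $\mathbb H^*$ of the half-line has no non-block points \cite{And}. For that space the axiom is necessary as well as sufficient, and he left open whether any example exists in ZFC.

The same paper observes that an hereditarily indecomposable continuum with a single composant would be such an example. The existence of these is a further open problem, recorded in \cite{And} and \cite[Section 4]{AndShore}. Bellamy \cite{Bellamy} built an indecomposable continuum with exactly two composants, and obtained one with a single composant by identifying two points. Smith showed that every continuum is a retract of continua of both kinds \cite{Smith80}, and later constructed an hereditarily indecomposable continuum with exactly two composants \cite{Smith84}. The identification cannot finish the job. It destroys hereditary indecomposability, and it leaves a proper dense semicontinuum behind.

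We solve both problems in ZFC. Theorem \ref{main} says that every continuum is a retract of an indecomposable continuum in which every proper semicontinuum is nowhere dense. The larger continuum has the least possible weight, and is hereditarily indecomposable if the smaller one is.

The framework is that of Bellamy and Smith. We form an $\W_1$-sequence of continua $X_\A$ and retractions, so that all points added after stage $\A$ are sent into one composant $E_\A$ of $X_\A$. In their examples the threads that pass through every $E_\A$ make up the second composant of the limit. The new step is to choose the $E_\A$ so that no such thread exists. For this we adapt the classical construction of an Aronszajn tree (see \cite[Chapter II]{Kunen}), lifting subcontinua instead of nodes. Aronszajn trees have been used to control inverse limits of compacta before, for other purposes, by Hart and Kunen \cite{HK}.

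Section 3 prepares the successor stages and Section 4 carries out the recursion. Section 5 answers another question of \cite{And}, by giving an indecomposable continuum that is coastal at some points and not at others.

\section{Notation and Terminology}

A \textit{continuum} is a nonempty compact connected Hausdorff space. Maps are continuous, $\subset$ allows equality, and $w(X)$ is the weight of $X$. For a subcontinuum $K\subset X$ we write $X/K$ for the quotient that collapses $K$ to a point.

A \textit{semicontinuum} is a nonempty space in which any two points lie in a common subcontinuum. The point $p\in X$ is a \textit{non-block point} if $X-p$ contains a semicontinuum that is dense in $X$. It is \textit{coastal} if it belongs to a proper dense semicontinuum. It is a \textit{shore point} if, given finitely many nonempty open sets, some subcontinuum of $X-p$ meets them all.

A continuum is \textit{indecomposable} if it is not the union of two proper subcontinua. In that case every proper subcontinuum is nowhere dense. The \textit{composant} of a point is the union of the proper subcontinua through it. As in \cite{And}, a \textit{Bellamy continuum} is a nondegenerate indecomposable continuum with exactly one composant.

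Two sets are \textit{nested} if one contains the other. A subcontinuum of $X$ is \textit{terminal} if it is nested with each subcontinuum of $X$ that it meets. We call $X$ \textit{hereditarily indecomposable} if all its subcontinua are indecomposable, or equivalently if they are all terminal. We call $X$ \textit{chainable} if each open cover is refined by an open cover $U_1,\dots,U_n$ in which $U_i$ meets $U_j$ exactly when $|i-j|\le 1$. Both properties pass to subcontinua and to inverse limits.

\textit{Boundary bumping} is the fact that each component of a proper closed subset $F$ of a continuum meets the boundary of $F$. A \textit{wedge} $A\vee B$ is formed from disjoint copies of the continua $A$ and $B$ by identifying one point of each. A subcontinuum $M$ that meets both $A$ and $B$ contains the wedge point. Moreover $M\cap A$ is then a continuum, being the image of $M$ under the map that collapses $B$.

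Suppose the bonding maps $X_\B\to X_\A$ of an inverse system are retractions. We identify $X_\A$ with the set of threads that are constant from $\A$ onwards, so that the projections of the limit are also retractions. We often use that a closed subset of an inverse limit of compacta is the inverse limit of its projections.

We need two results from the literature. The first is due to Hart, van Mill and Pol \cite[Section 4.3]{HvMP}, and in the metric case to Ma\'ckowiak and Tymchatyn \cite{MT}.

\begin{theorem}\label{cover}
Every nondegenerate continuum is a continuous image of an hereditarily indecomposable continuum of the same weight.
\end{theorem}

A \textit{pseudo-arc} is a nondegenerate, chainable, hereditarily indecomposable metric continuum. All pseudo-arcs are homeomorphic \cite{Bing51}. The second result is used only to make our example chainable.

\begin{theorem}\label{pseudo}
(1) For each point $p$ of a pseudo-arc and each $\varepsilon>0$, the pseudo-arc is covered by a chain of open sets of diameter less than $\varepsilon$ whose first link contains $p$ \cite{BingSnake}. Consequently a wedge of two pseudo-arcs is chainable.

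(2) Every chainable metric continuum is a continuous image of the pseudo-arc \cite{Miod}.
\end{theorem}

\section{Ladders and Retractions}

Since we start from an arbitrary continuum, we need a relative form of hereditary indecomposability.

\begin{definition}
Let $K$ be a subcontinuum of $X$. We call $X$ \textit{hereditarily indecomposable over} $K$ if any two subcontinua that meet, and are not both contained in $K$, are nested.
\end{definition}

In that case $K$ is terminal, and so is each subcontinuum not contained in $K$. If $X\ne K$ then $X$ is indecomposable. If $K$ is hereditarily indecomposable then so is $X$. Finally, if $X'$ is hereditarily indecomposable over $X$, then it is also hereditarily indecomposable over $K$. All of this is immediate from the definition.

\begin{lemma}\label{over}
Suppose $K$ is terminal in $X$ and $X/K$ is hereditarily indecomposable. Then $X$ is hereditarily indecomposable over $K$.
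\end{lemma}

\begin{proof}
Let $q\colon X\to X/K$ be the quotient map. Suppose the subcontinua $A$ and $B$ meet and are not both contained in $K$. Their images are nested, say $q(A)\subset q(B)$. Then $B\not\subset K$, so $B$ either contains $K$ or misses it. Hence $B=q^{-1}(q(B))\supset A$.
\end{proof}

The next lemma is the usual proof that maps onto hereditarily indecomposable continua are confluent.

\begin{lemma}\label{confluent}
Let $f\colon Y\to Z$ be a map of continua and let $J\subset f(Y)$ be a terminal subcontinuum of $Z$. Then each component of $f^{-1}(J)$ is mapped onto $J$.
\end{lemma}

\begin{proof}
Suppose $M$ is a component and $z\in J-f(M)$. Choose a closed neighbourhood $W$ of $M$ that misses the nonempty set $f^{-1}(z)$. By boundary bumping, the component $M'$ of $W$ that contains $M$ is strictly larger than $M$. So $f(M')$ meets $J$ and is not contained in $J$. Therefore $z\in J\subset f(M')$, contrary to the choice of $W$.
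\end{proof}

We borrow the following term from \cite{AndOne}, with a slightly narrower meaning.

\begin{definition}
Suppose $X$ is hereditarily indecomposable over $K$. A \textit{ladder} in $X-K$ is a strictly increasing sequence $C_0,C_1,\dots$ of subcontinua of $X-K$ whose union $E$ is dense in $X$.
\end{definition}

A proper subcontinuum that meets $E$ is nested with all but finitely many $C_n$, and cannot contain them all. So it lies in some $C_n$, and thus $E$ is a composant. In particular every subcontinuum of $E$ is terminal in $X$ and lies in some $C_n$.

We now show how to wind an hereditarily indecomposable spiral onto a given continuum, while controlling where the spiral projects.

\begin{lemma}\label{spiral}
Let $Z$ be a continuum, let $a_0,a_1,\ldots\in Z$ have $a_m\ne a_{m+1}$, and let $D_0\subset D_1\subset\cdots$ be subsets of $Z$ with dense union. Suppose that for each $m\in\W$ we have a continuum $L_m$ of weight at most $w(Z)$, points $s_m,t_m\in L_m$, and a map $\varphi_m\colon L_m\to Z$ such that
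\begin{enumerate}[label=(\roman*),nosep]
\item $\varphi_m(s_m)=a_m$ and $\varphi_m(t_m)=a_{m+1}$;
\item $D_m\subset\varphi_m(M)$ for each subcontinuum $M\subset L_m$ that contains $s_m$ and $t_m$.
\end{enumerate}
Then there are a continuum $Z'\supset Z$ of weight $w(Z)$ and a retraction $r\colon Z'\to Z$ such that $Z'$ is hereditarily indecomposable over $Z$, there is a ladder in $Z'-Z$, and
\[ r(Z'-Z)\subset\bigcup_m\varphi_m(L_m). \]
If $Z$ and all the $L_m$ are pseudo-arcs, then $Z'$ can be taken to be a pseudo-arc.
\end{lemma}

\begin{proof}
We define hereditarily indecomposable continua $Y_m$ of weight at most $w(Z)$, and points $y_m\in Y_m$. Let $Y_0=\{y_0\}$. Given $Y_m$, form $Y_m\vee L_m$ by identifying $y_m$ with $s_m$. Theorem \ref{cover} provides $Y_{m+1}$ and a surjection $g_m\colon Y_{m+1}\to Y_m\vee L_m$. Choose $y_{m+1}\in g_m^{-1}(t_m)$.

Form $Z_m=Y_m\vee Z$ by identifying $y_m$ with $a_m$, so that $Z_0=Z$. Let $\psi_m\colon Y_m\vee L_m\to Z_m$ be the identity on $Y_m$ and $\varphi_m$ on $L_m$. Let $f_m\colon Z_{m+1}\to Z_m$ be the identity on $Z$ and $\psi_m\circ g_m$ on $Y_{m+1}$. By (i) these maps are well defined, and $f_m$ is onto. Let $Z_\infty$ be the inverse limit, with projections $\pi_m$. We identify $Z$ with the constant threads in $Z$, so that $r=\pi_0$ is a retraction. The open sets $O_m=\pi_m^{-1}(Z_m-Z)$ increase with $m$, their union is $Z_\infty-Z$, and $O_1\neq\varnothing$.

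Suppose $z\notin Z$ and let $m$ be least with $z\in O_{m+1}$. Then
\[ r(z)=\pi_m(z)\in Z\cap f_m(Y_{m+1})=\varphi_m(L_m). \]
This gives the required inclusion.

Next we show $Z$ is terminal in $Z_\infty$. Let $M$ be a subcontinuum that meets $Z$ and contains a point $z\in O_k$. Fix $m\ge k$. Then $N=\pi_{m+1}(M)\cap Y_{m+1}$ is a continuum that contains $y_{m+1}$ and $\pi_{m+1}(z)$. Since $\pi_m(z)\notin Z$, the map $g_m$ sends $\pi_{m+1}(z)$ into $Y_m$. So $g_m(N)$ contains $t_m$ and meets $Y_m$. Hence $g_m(N)\cap L_m$ is a continuum containing $s_m$ and $t_m$, and (ii) gives $D_m\subset\pi_m(M)$. The bonding maps fix $Z$, so each $\pi_j(M)$ contains $D_m$ for all large $m$, and therefore contains $Z$. We conclude $Z\subset M$.

The maps $f_m$ induce maps between the quotients $Z_m/Z\cong Y_m$. The natural map from $Z_\infty/Z$ to the inverse limit of these quotients is injective, so $Z_\infty/Z$ is hereditarily indecomposable. By Lemma \ref{over}, $Z_\infty$ is hereditarily indecomposable over $Z$.

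It remains to find the ladder. The closure $\overline{O_m}$ is contained in $\pi_m^{-1}(Y_m)\cap\pi_{m+1}^{-1}(Y_{m+1})$. This set misses $Z$, because a constant thread in it would equal both $a_m$ and $a_{m+1}$. Fix $y\in O_1$, and for $m\geq1$ let $C_m$ be the component of $y$ in $\overline{O_m}$. The $C_m$ increase, and $C_m\not\subset O_m$ by boundary bumping. So the continuum $Z'=\overline{\bigcup_m C_m}$ lies in no $O_m$, and by compactness it meets $Z$. As $Z$ is terminal we have $Z\subset Z'$. The sequence $C_m$ is thus not eventually constant, and a subsequence is a ladder in $Z'-Z$. Restrict $r$ to $Z'$. Clearly $w(Z')=w(Z)$.

Suppose finally that $Z$ and the $L_m$ are pseudo-arcs. By Theorem \ref{pseudo} and induction, each $Y_m\vee L_m$ is chainable and each $Y_{m+1}$ can be taken to be a pseudo-arc. Then every $Z_m$ is chainable and metric, and hence so is $Z'$. It is hereditarily indecomposable because $Z$ is.
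\end{proof}

The first application starts our recursion.

\begin{lemma}\label{start}
Each nondegenerate continuum $K$ is a retract of a continuum $X_0$ of the same weight, such that $X_0$ is hereditarily indecomposable over $K$ and there is a ladder in $X_0-K$. If $K$ is a pseudo-arc, we can take $X_0$ to be a pseudo-arc.
\end{lemma}

\begin{proof}
It is enough to find a continuum $L$ of weight $\kappa=w(K)$, points $s,t\in L$, and a map $\varphi\colon L\to K$ with $\varphi(s)\ne\varphi(t)$ that sends every subcontinuum containing $s$ and $t$ onto $K$. For then Lemma \ref{spiral} applies with $L_m=L$, $\varphi_m=\varphi$ and $D_m=K$, the roles of $s$ and $t$ alternating with $m$.

If $K$ is a pseudo-arc, take $L=K$, the identity map, and points $s,t$ in different composants.

In general let $\{x_\xi:\xi<\kappa\}$ be dense in $K$. Let $\Lambda$ be the ordered continuum obtained from the ordinals $\xi\le\kappa$ by inserting an open interval between each $\xi<\kappa$ and $\xi+1$. Define
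\[ L=\bigcup_{\xi\le\kappa}\big(K\times\{\xi\}\big)\ \cup\ \bigcup_{\xi<\kappa}\big(\{x_\xi\}\times[\xi,\xi+1]\big)\ \subset\ K\times\Lambda. \]
This set is closed and projects onto $\Lambda$ with connected fibres, so it is a continuum. Let $\varphi$ be the projection to $K$, and take $s=(x,0)$ and $t=(x',\kappa)$ with $x\ne x'$. A subcontinuum containing $s$ and $t$ projects onto $\Lambda$. So its image under $\varphi$ contains every $x_\xi$, and hence equals $K$.
\end{proof}

The second application is the successor step. For pseudo-arcs, retractions that send all new points into one composant already appear in \cite{Smith84}. The lifting property (3) is what we shall need in addition.

\begin{lemma}\label{step}
Suppose $Z$ is hereditarily indecomposable over $K$, and $(C_n)$ is a ladder in $Z-K$ with union $E$. Then there are a continuum $Z'\supset Z$, a retraction $r\colon Z'\to Z$, and a ladder $(C'_n)$ in $Z'-Z$ with union $E'$, such that the following hold.
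\begin{enumerate}[label=(\arabic*),nosep]
\item $Z'$ is hereditarily indecomposable over $Z$, has weight $w(Z)$, and is a pseudo-arc if $Z$ is.
\item $r(Z'-Z)\subset E$.
\item For each subcontinuum $J\subset E$ and $n\in\W$ there is a subcontinuum $J'\subset E'-C'_n$ with $r(J')=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_0\in C_0$ and $a_{m+1}\in C_{m+1}-C_m$. Since $C_m$ is terminal, it lies in every subcontinuum that contains $a_m$ and $a_{m+1}$. So we can apply Lemma \ref{spiral} with $L_m=C_{m+1}$, $s_m=a_m$, $t_m=a_{m+1}$, $D_m=C_m$ and $\varphi_m$ the inclusion. This gives (1) and (2).

Now let $J$ and $n$ be given. The closed sets $r^{-1}(C_k)$ cover the nonempty open set $Z'-Z$. By the Baire category theorem one of them contains a nonempty open set $U$. Increase $k$ so that also $J\subset C_k$. Since $r(E')$ is dense in $Z$, there is $m\ge n$ with $r(C'_m)\not\subset C_k$. Since $C'_m$ is nowhere dense and $E'$ is dense, there is a point $u\in (U\cap E')-C'_m$.

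Let $M$ be the component of $u$ in $r^{-1}(C_k)$. It is a proper subcontinuum that meets $E'$, so $M\subset E'$. By the choice of $m$ and $u$, it neither contains $C'_m$ nor is contained in it. Hence $M$ misses $C'_m$, and so misses $C'_n$. Lemma \ref{confluent} gives $r(M)=C_k$. Applying that lemma again to $r|_M$ gives a subcontinuum $J'\subset M$ with $r(J')=J$.
\end{proof}

\section{The Absence of Non-Block Points}

Fix a nondegenerate continuum $K$. We shall construct an increasing sequence of continua $X_\A\supset K$ for $\A<\W_1$, with commuting retractions $X_\B\to X_\A$ for $\A\le\B$. These retractions extend one another as $\B$ grows, so we denote them all by $r_\A$. Each $X_\A-K$ will carry a ladder $(C_{\A,n})_{n\in\W}$ with union $E_\A$.

Given a set $I$ of ordinals $\le\B$, we call $A\subset X_\B$ \textit{$n$-clear on $I$} if
\[ r_\G(A)\cap C_{\G,n}=\varnothing\quad\text{for every successor ordinal }\G\in I. \]
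This property passes to subsets of $A$ and to smaller values of $n$.

\begin{lemma}\label{system}
The continua, retractions and ladders can be chosen so that $X_0$ retracts onto $K$ and the following hold for all $\B<\W_1$.
\begin{enumerate}[label=(\alph*)]
\item $X_\B$ is hereditarily indecomposable over $K$, has weight $w(K)$, and is a pseudo-arc if $K$ is.
\item For each $\A<\B$ we have $E_\B\cap X_\A=\varnothing$ and $r_\A(X_\B-X_\A)\subset E_\A$. In particular $r_\A(E_\B)\subset E_\A$.
\item For each $x\in E_\B$ and $n\in\W$, only finitely many successor ordinals $\G\le\B$ have $r_\G(x)\in C_{\G,n}$.
\item For each $\A<\B$, each subcontinuum $J\subset E_\A$ and each $n\in\W$, there is a subcontinuum $J'\subset E_\B$ that has $r_\A(J')=J$ and is $n$-clear on $(\A,\B]$.
\end{enumerate}
\end{lemma}

Condition (c) will eliminate the second composant. Condition (d) is what allows us to maintain it at limit ordinals.

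\begin{proof}
Take $X_0$ and its ladder from Lemma \ref{start}. Conditions (b)--(d) are vacuous for $\B=0$.

\medskip\noindent\textit{Successor stages.}
Obtain $X_{\B+1}$, the retraction onto $X_\B$ and the new ladder by applying Lemma \ref{step} to $X_\B$ and its ladder. Then (a) holds and $E_{\B+1}$ misses $X_\B$. Each $x\in X_{\B+1}-X_\B$ has $r_\B(x)\in E_\B$, so (b) and (c) follow from the same conditions at $\B$.

For (d), first lift $J$ to a subcontinuum of $E_\B$ that is $n$-clear on $(\A,\B]$, keeping $J$ itself if $\A=\B$. Then use Lemma \ref{step}(3) to lift the result into $E_{\B+1}-C_{\B+1,n}$.

\medskip\noindent\textit{Limit stages.}
Let $\la<\W_1$ be a limit ordinal and let $X_\la$ be the inverse limit of the earlier stages. Suppose two subcontinua of $X_\la$ meet, are not nested, and are not both contained in $K$. Then the same is true of their images under $r_\A$ for all large $\A<\la$, contrary to (a) at $\A$. So $X_\la$ is hereditarily indecomposable over $K$. The rest of (a) follows since $\la$ is countable.

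If $x\in X_\la-X_\A$ then $r_\B(x)\notin X_\A$ for some $\B\in(\A,\la)$. Hence $r_\A(x)\in E_\A$, which is the second half of (b).

We now construct the ladder. Choose ordinals $0<\la_0<\la_1<\cdots$ with supremum $\la$. Choose pairs $(\A_k,m_k)\in\la\times\W$ with $\A_k<\la_k$, such that each element of $\la\times\W$ occurs for infinitely many $k$. By recursion on $k$, using (d) at earlier stages, choose subcontinua $T_k,B_k\subset E_{\la_k}$ and $P_k\subset E_{\la_{k+1}}$ as follows.
\begin{itemize}[nosep]
\item $T_k$ is $k$-clear on $(\A_k,\la_k]$ and $r_{\A_k}(T_k)=C_{\A_k,m_k}$.
\item $B_k$ is a member of the ladder of $X_{\la_k}$ that contains $T_k$, and also $P_{k-1}$ if $k>0$.
\item $P_k$ is $k$-clear on $(\la_k,\la_{k+1}]$ and $r_{\la_k}(P_k)=B_k$.
\end{itemize}

Since $r_{\la_{k+1}}(P_{k+1})\supset P_k$, there is a point $e\in X_\la$ with $r_{\la_{k+1}}(e)\in P_k$ for every $k$. Observe that $e\notin K$. Let $Q_j$ be the component of $e$ in the subset $r_{\la_{j+1}}^{-1}(P_j)$ of $X_\la$. Lemma \ref{confluent} gives $r_{\la_{j+1}}(Q_j)=P_j$. The $Q_j$ all contain $e$, so they are pairwise nested. Therefore the sets
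\[ A_k=\bigcap_{j\ge k}Q_j \]
are continua, and $A_0\subset A_1\subset\cdots$. We claim that
\begin{equation}\label{Ak}
r_{\la_k}(A_k)=B_k\qquad\text{and}\qquad A_k\text{ is $k$-clear on }(\la_k,\la].
\end{equation}
For $j\ge k$ we have $r_{\la_k}(Q_j)=r_{\la_k}(P_j)\supset B_k$, with equality when $j=k$. So for each $b\in B_k$ the sets $Q_j\cap r_{\la_k}^{-1}(b)$ with $j\geq k$ form a chain of nonempty compact sets. Their intersection is nonempty, which proves the first statement. For the second, each successor ordinal $\G\in(\la_k,\la]$ lies in $(\la_j,\la_{j+1}]$ for some $j\ge k$. Then $r_\G(A_k)\subset r_\G(P_j)$, which misses $C_{\G,j}$ and hence misses $C_{\G,k}$.

Put $E_\la=\bigcup_kA_k$. Given $\A<\la$, for all large $k$ the set $r_{\la_k}(A_k)\subset E_{\la_k}$ misses $X_\A$. As $r_{\la_k}$ fixes $X_\A$, it follows that $E_\la\cap X_\A=\varnothing$. This completes (b).

By (\ref{Ak}) the set $r_{\A_k}(A_k)$ contains $C_{\A_k,m_k}$. So for each $\A<\la$ the set $r_\A(E_\la)$ contains $E_\A$, and is dense in $X_\A$. Hence $E_\la$ is dense in $X_\la$. It is also proper, so the $A_k$ have a strictly increasing subsequence. We take this as the ladder of $X_\la$. Since $\la$ is not a successor, the numbering of this ladder plays no part in (c) or (d).

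To prove (c), let $x\in E_\la$ and $n\in\W$. Choose $k\ge n$ with $x\in A_k$. By (\ref{Ak}), no successor $\G\in(\la_k,\la]$ has $r_\G(x)\in C_{\G,n}$. Only finitely many successors $\G\le\la_k$ do, by (c) for the point $r_{\la_k}(x)\in E_{\la_k}$.

To prove (d), let $\A$, $J$ and $n$ be given. Choose $m$ with $J\subset C_{\A,m}$, and $k\ge n$ with $(\A_k,m_k)=(\A,m)$. By (\ref{Ak}) and Lemma \ref{confluent} there is a subcontinuum $T\subset A_k$ with $r_{\la_k}(T)=T_k$. It is $k$-clear on $(\A,\la_k]$ because $T_k$ is, and on $(\la_k,\la]$ because $A_k$ is. Since $r_\A(T)=C_{\A,m}\supset J$, Lemma \ref{confluent} gives a subcontinuum $J'\subset T$ with $r_\A(J')=J$, as required.
\end{proof}

Let $X$ be the inverse limit of the whole system, and write $r_\A\colon X\to X_\A$ for the projections. Exactly as at the countable limit stages, $X$ is hereditarily indecomposable over $K$ and
\begin{equation}\label{into}
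r_\A(X-X_\A)\subset E_\A\quad\text{for every }\A<\W_1.
\end{equation}
Each $X_\A$ is a proper subcontinuum that strictly contains $K$. So it is terminal and nowhere dense in $X$. The difference from the countable stages is that no new points appear.

\begin{lemma}\label{union}
$X=\bigcup\{X_\A:\A<\W_1\}$.
\end{lemma}

\begin{proof}
Suppose $x$ belongs to no $X_\A$. By (\ref{into}) we have $r_\A(x)\in E_\A$ for all $\A$. So for some $n\in\W$ there are uncountably many successor ordinals $\G$ with $r_\G(x)\in C_{\G,n}$. Choose $\B<\W_1$ above infinitely many of them. Then the point $r_\B(x)\in E_\B$ contradicts Lemma \ref{system}(c).
\end{proof}

\begin{theorem}\label{main}
Every nondegenerate continuum $K$ is a retract of a Bellamy continuum $X$ with the following properties.
\begin{enumerate}[label=(\arabic*),nosep]
\item Every proper semicontinuum of $X$ is nowhere dense. Thus $X$ has no non-block points and no coastal points.
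\item $X$ is hereditarily indecomposable over $K$. Thus it is hereditarily indecomposable if $K$ is.
\item $w(X)=\max\{w(K),\aleph_1\}$.
\item If $K$ is metrisable, then $X$ is first countable and its proper subcontinua are metrisable.
\item If $K$ is a pseudo-arc, then $X$ is chainable and its nondegenerate proper subcontinua are pseudo-arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
The continuum $X$ above retracts onto $X_0$ and hence onto $K$. We have already seen (2), which makes $X$ indecomposable. By Lemma \ref{union} any two points lie in some $X_\A$, so there is exactly one composant.

Let $S$ be a proper semicontinuum, and choose $y\in S$ and $p\in X-S$. Some $X_\A$ contains both points. A subcontinuum of $S$ through $y$ meets $X_\A$ and omits $p$. As $X_\A$ is terminal, that subcontinuum lies in $X_\A$. Therefore $S\subset X_\A$, and (1) follows. In particular every proper subcontinuum lies in some $X_\A$.

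Lemma \ref{system}(a) gives $w(K)\le w(X)\le\max\{w(K),\aleph_1\}$. Each countable subset lies in some $X_\A$, so $X$ is not separable. This proves (3).

Suppose $K$ is metrisable. Then so is each $X_\A$. A point $x\in X_\A$ is not in $E_{\A+1}$, so (\ref{into}) gives $r_{\A+1}^{-1}(x)=\{x\}$. Thus $x$ is a $G_\delta$ point of the compact space $X$, and has a countable neighbourhood base. This proves (4).

Finally, if $K$ is a pseudo-arc then so is each $X_\A$, and (5) follows.
\end{proof}

The weight in (3) cannot be lowered, since $X$ must contain $K$ and metric continua have non-block points. Likewise first countability in (4) cannot be traded for separability, by \cite{AndSep}. Taking $K$ to be a pseudo-arc gives the following.

\begin{corollary}\label{HI}
There is an hereditarily indecomposable continuum with exactly one composant. It can be taken to be chainable, first countable and of weight $\aleph_1$, and it has no non-block points.
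\end{corollary}

Anderson \cite[Theorem 1]{AndShore} showed how to turn a continuum without coastal points into one without shore points. His construction now works in ZFC. We include the verification for our example.

\begin{corollary}
There is a first countable continuum of weight $\aleph_1$ without shore points.
\end{corollary}

\begin{proof}
Take two copies $X$ and $X'$ of the continuum in Corollary \ref{HI}, and wedge them at a point $p\in K$. Let $z\in X_\A$. Suppose the subcontinuum $M$ meets the open sets $X-X_\A$ and $X'-p$. Then $M\cap X$ is a continuum that contains $p$ and leaves $X_\A$, so it contains $X_\A$ and hence $z$. Thus $z$ is not a shore point. The same argument applies to the points of $X'$.
\end{proof}

\section{A Partially Coastal Bellamy Continuum}

Anderson \cite[Section 5]{And} described the structure that a Bellamy continuum must have if some but not all of its points are coastal. He left open whether there is such a continuum. The partially coastal examples of \cite{AndShore} assume NCF and are decomposable. We obtain an indecomposable one by replacing a single point of our example with a suitable remainder.

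Henceforth $K$ is a pseudo-arc and $X$ is the continuum built from it in Section 4. Fix $p\in K$ and a metric $d$ on $X_0$, and write $|x|=d(r_0(x),p)$ for $x\in X$. Since $p\notin E_0$, we have $r_0^{-1}(p)=\{p\}$ by (\ref{into}). So the sets $\{x:|x|<\delta\}$ form a neighbourhood base at $p$. Observe that $|r_\A(x)|=|x|$, so each $r_\A$ maps $X-p$ onto $X_\A-p$.

The next lemma imitates the familiar construction of a decreasing $\W_1$-sequence of subsets of $\W$ modulo finite sets.

\begin{lemma}\label{tower}
There are maps $u_\A\colon X-p\to[0,1]$ for $\A<\W_1$ with the following properties.
\begin{enumerate}[label=(\arabic*),nosep]
\item $u_\A=u_\A\circ r_{\A+1}$, and $u_\A$ vanishes on $X_\A-p$.
\item $u_\A$ takes the value $1$ in every neighbourhood of $p$.
\item For each $\G<\A$ and $\varepsilon>0$ there is $\delta>0$ such that $u_\G(x)>1-\varepsilon$ whenever $0<|x|<\delta$ and $u_\A(x)>0$.
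\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u_\G$ has been defined for all $\G<\A$. Write $\A$ as the union of finite sets $F_1\subset F_2\subset\cdots$ and consider the open subsets
\[ G_n=\{x\in X_{\A+1}-p:\ |x|<1/n\text{ and }u_\G(x)>1-1/n\text{ for all }\G\in F_n\} \]
of $X_{\A+1}$. Each $G_n$ is nonempty. This is clear if $F_n=\varnothing$. Otherwise (2) and (3), applied to the largest element of $F_n$, give a point $x\in X-p$ that satisfies the inequalities. Then $r_{\A+1}(x)\in G_n$ by (1).

Since $X_\A$ is nowhere dense in $X_{\A+1}$, there is a map $v_n\colon X_{\A+1}\to[0,1]$ that attains the value $1$ and has closed support contained in $G_n-X_\A$. The supports form a locally finite family in $X_{\A+1}-p$, so $v=\sup_nv_n$ is continuous there. Put $u_\A=v\circ r_{\A+1}$. Then (1) and (2) hold.

For (3) choose $N$ with $\G\in F_N$ and $1/N<\varepsilon$. Choose $\delta>0$ so that $|y|\ge\delta$ for every $y$ in the supports of $v_1,\dots,v_N$. If $0<|x|<\delta$ and $u_\A(x)>0$, then $r_{\A+1}(x)\in G_n$ for some $n>N$. Hence $u_\G(x)=u_\G(r_{\A+1}(x))>1-\varepsilon$.
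\end{proof}

Let $H\subset X\times[0,1]^{\W_1}$ be the closure of the graph of $u=(u_\A)_{\A<\W_1}$, and let $\pi\colon H\to X$ be the projection. It is one-to-one over $X-p$. Let $H_\A$ be the closure of the part of the graph that lies over $X_\A-p$. The set $X_\A-p$ is connected, since it contains the dense semicontinuum $E_\A$. So the $H_\A$ form an increasing chain of continua. Their union contains the graph by Lemma \ref{union}, and therefore $H$ is a continuum. Let $q=(p,\mathbf 1)$, where $\mathbf 1\in[0,1]^{\W_1}$ has all coordinates equal to $1$.

\begin{lemma}\label{Hq}
We have $q\in H$ and $H-q=\bigcup\{H_\A:\A<\W_1\}$.
\end{lemma}

\begin{proof}
Lemma \ref{tower}(3) shows that each point $(p,t)\in H$ satisfies
\begin{equation}\label{long}
t_\A>0\ \Longrightarrow\ t_\G=1\text{ for all }\G<\A.
\end{equation}
For each $\A$, Lemma \ref{tower}(2) and compactness give a point $(p,t)\in H$ with $t_\A=1$. By (\ref{long}) these points converge to $q$ as $\A$ increases, so $q\in H$. The $\A$th coordinate vanishes on $H_\A$, so $q\notin H_\A$.

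It remains to consider a point $(p,t)\in H$ with some $t_\A<1$. By (\ref{long}) we have $t_\B=0$ for all $\B>\A$. Choose a net $x_i$ in $X-p$ with $(x_i,u(x_i))\to(p,t)$, and put $x'_i=r_{\A+1}(x_i)$. Then $x'_i\to p$. By Lemma \ref{tower}(1) we have $u_\G(x'_i)=u_\G(x_i)$ for $\G\le\A$, and $u_\B(x'_i)=0$ for $\B>\A$. Hence $(x'_i,u(x'_i))\to(p,t)$, and so $(p,t)\in H_{\A+1}$.
\end{proof}

\begin{theorem}\label{partial}
$H$ is a Bellamy continuum, and $H-q$ is its only proper dense semicontinuum. Thus $q$ is the only non-block point of $H$, and the only point that is not coastal.
\end{theorem}

\begin{proof}
A subcontinuum of $H$ that projects onto $X$ contains the graph of $u$, and so equals $H$. Thus proper subcontinua have proper images. Since $X$ is indecomposable, so is $H$.

Boundary bumping gives a nondegenerate proper subcontinuum $N$ through $q$. By Lemma \ref{Hq} it meets $H_\B$ for all large $\B$. The continua $N\cup H_\B$ are proper by indecomposability, and any two points of $H$ lie in one of them. Hence $H$ has exactly one composant.

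Lemma \ref{Hq} also shows that $H-q$ is a dense semicontinuum. Let $S$ be any dense semicontinuum, fix $s\in S$, and choose $\A$ with $\pi(s)\in X_\A$. For each $\B\ge\A$, some subcontinuum $M\subset S$ joins $s$ to the nonempty open set $\pi^{-1}(X-X_\B)$. Since $X_\B$ is terminal we have $X_\B\subset\pi(M)$. So $M$ contains the graph over $X_\B-p$, and hence contains $H_\B$. We conclude $H-q\subset S$.
\end{proof}

By \cite[Theorem 5.7]{And}, the set $S$ of coastal points of a partially coastal Bellamy continuum is either open, or else the complement of its interior is an indecomposable continuum with more than one composant. Theorem \ref{partial} realises the first alternative. We have not decided the second.

\begin{question}
Is there a Bellamy continuum whose set of coastal points is not open?
\end{question}

\end{document}
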